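# A direct proof of the Itô–Krylov formula for flows of measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallazzi proved Itô's formula along the marginal laws of a nondegenerate Itô process, for functionals whose linear derivative has only Sobolev regularity. We prove it with one telescoping sum and dominated convergence. The functional is not regularized, and Itô's formula for smooth functionals of measures is not used. The proof shows that one of the two hypotheses on the Sobolev derivatives, their continuity in the measure, is unnecessary. We also deduce the version with time and space variables under weaker assumptions.

## 1. The theorem

### Setting

Let $B$ be a $d_1$-dimensional Brownian motion, $d_1\ge d$, on a filtered probability space satisfying the usual conditions. Consider the $\mathbb R^d$-valued process
$$X_t=X_0+\int_0^t b_r\,dr+\int_0^t\sigma_r\,dB_r,\qquad 0\le t\le T,$$
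where $X_0\in L^2(\mathcal F_0)$ and $b,\sigma$ are progressively measurable. Put $a=\sigma\sigma^*$. We assume that, for some $K,\delta>0$, almost surely
$$|b_r|+|\sigma_r|\le K,\qquad a_r\ge\delta I\qquad\text{for all }r. \tag{A}$$
The law $\mu_t$ of $X_t$ is continuous in $t$ in the Wasserstein space $\mathcal P_2=\mathcal P_2(\mathbb R^d)$. Convergence in $\mathcal P_2$ is equivalent to convergence of the integrals of all continuous functions of at most quadratic growth [11, Theorem 6.9].

A *linear derivative* of $u:\mathcal P_2\to\mathbb R$ is a jointly continuous function $(\mu,v)\mapsto Du(\mu)(v)$, also written $\frac{\delta u}{\delta m}$, with two properties. First, $|Du(\mu)(v)|\le C_{\mathcal K}(1+|v|^2)$ for $\mu$ in any compact set $\mathcal K\subset\mathcal P_2$. Second,
$$u(\nu)-u(\mu)=\int_0^1\!\!\int Du\big((1-\lambda)\mu+\lambda\nu\big)\,d(\nu-\mu)\,d\lambda. \tag{1}$$

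Throughout, $d+1\le k<\infty$ and $k'=k/(k-1)$. With distributional derivatives, put
$$[\varphi]_k=\|\nabla\varphi\|_{L^k(\mathbb R^d)}+\|\nabla^2\varphi\|_{L^k(\mathbb R^d)}.$$
For a probability measure $\mu$ with density $p$, put
$$\|\mu\|_{k'}=\|p\|_{L^{k'}},\qquad Q(\mu)=1+\int p^{1+1/d}\,dx.$$
Set $Q(\mu)=\infty$ if $\mu$ has no density, and let $\mathscr P=\{\mu\in\mathcal P_2:Q(\mu)<\infty\}$. The function $Q$ is convex. Jensen's inequality gives $\int p^{1/(k-1)}d\mu\le(\int p^{1/d}d\mu)^{d/(k-1)}$, so
$$\|\mu\|_{k'}\le Q(\mu)^{d/k}. \tag{2}$$

**Theorem 1.** *Let $u:\mathcal P_2\to\mathbb R$ be continuous and have a linear derivative. Suppose that, for some $k\ge d+1$ and every compact $\mathcal K\subset\mathcal P_2$,*
$$[Du(\mu)]_k\le C_{\mathcal K}\,Q(\mu)^{1-d/k}\qquad(\mu\in\mathcal K\cap\mathscr P). \tag{G}$$
*Then, for every $t\in[0,T]$,*
$$u(\mu_t)=u(\mu_0)+\int_0^t\mathbb E\big[\nabla Du(\mu_r)(X_r)\cdot b_r\big]dr+\frac12\int_0^t\mathbb E\big[\nabla^2Du(\mu_r)(X_r):a_r\big]dr. \tag{3}$$
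*Both expectations are defined for almost every $r$ and are integrable in $r$.*

Here $A:A'=\operatorname{Tr}(A^*A')$.

### Previous results

Cavallazzi [1, Theorem 3.3] proved (3) for continuous $u$ with a linear derivative satisfying the following two conditions.

- **(C1)** The map $\mu\mapsto\nabla Du(\mu)\in W^{1,k}$ is continuous on $\mathscr P$ for an auxiliary distance $d_{\mathscr P}$. For a fixed sequence of even mollifiers $\rho_n$, this distance must make each map $\mathcal P_2\ni\mu\mapsto\mu*\rho_n\in\mathscr P$ continuous, and must make $\mu*\rho_n\to\mu$ for every $\mu\in\mathscr P$.
- **(C2)** For some integer $\alpha\ge0$ with $k\ge(1+\alpha)d$, and every compact $\mathcal K\subset\mathcal P_2$, one has $[Du(\mu)]_k\le C_{\mathcal K}(1+\|\mu\|_{k'}^\alpha)$ on $\mathcal K\cap\mathscr P$.

Since $Q\ge1$ and $\alpha d/k\le1-d/k$, inequality (2) shows that (C2) alone implies (G). Thus **Theorem 1 contains Cavallazzi's theorem**, including the endpoint cases $k=d+1$ and $k=(1+\alpha)d$.

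To my knowledge, the proof in [1] is the only previous one. It constructs jointly measurable versions of the derivatives and replaces $u$ by $u(\,\cdot*\rho_n)$. It then verifies the hypotheses of Itô's formula for smooth functionals of measures [2, 3, 4] and applies that theorem. Finally it removes the regularization using (C1), (C2) and Krylov's estimate.

For smooth functionals, Talbi, Touzi and Zhang [5] gave a short proof by telescoping (1) along a time partition; see also [6, 7]. I borrow this starting point. Those arguments assume continuous spatial derivatives of $Du$. The $C^1$ formula of Bouchard, Tan and Wang [8] is of a different kind: it gives a weak Dirichlet decomposition rather than a Sobolev second-order term.

### What is new

Two observations make telescoping work directly at Sobolev regularity.

1. The expectations in (3) are linear in the spatial derivatives, so *weak* convergence in $L^k$ suffices. This follows from an $L^k$ bound and the continuity of $Du$ itself.
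2. The bound is obtained by placing the partition points where $Q(\mu_r)$ is nearly smallest in each cell of a uniform grid. Adapting partitions to an integrable function is an old device, used for example in [10].

Compared with [1], this removes the smooth Itô formula on $\mathcal P_2$, the regularized functionals, the auxiliary distance, hypothesis (C1) and the separate measurability argument. Section 2 contains the whole proof. Section 3 derives the second theorem of [1], and Section 4 shows that dropping (C1) strictly enlarges the class of functionals.

Besides textbook analysis and ordinary stochastic calculus, we use one classical inequality, which is also quoted in [1].

**Krylov's estimate** [9, §2.3, Theorem 4]. *Under (A), for any $\mathcal F_0$-measurable initial value and every Borel function $f$,*
$$\mathbb E\int_0^T|f(r,X_r)|\,dr\le C(d,K,\delta,T)\,\|f\|_{L^{d+1}([0,T]\times\mathbb R^d)}.$$

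## 2. Proof of Theorem 1

Put $q(r)=Q(\mu_r)\in[1,\infty]$. We first restate Krylov's estimate in its dual form, as in [1].

**Lemma 1.** $q\in L^1(0,T)$.

*Proof.* By Krylov's estimate and duality, there is a nonnegative $p\in L^{1+1/d}([0,T]\times\mathbb R^d)$ with $\mathbb E\int_0^Tf(r,X_r)\,dr=\iint fp$ for all $f\in L^{d+1}$. Take $f=\mathbf 1_{A\times R}$, with $A\subset[0,T]$ Borel and $R$ a box with rational vertices. It follows that, for almost every $r$, we have $\mu_r(R)=\int_Rp(r,x)\,dx$ for all these boxes. So $\mu_r$ has density $p(r,\cdot)$ for almost every $r$, and $\int_0^Tq=T+\iint p^{1+1/d}<\infty$. ∎

Call $\varphi$ a *test function* if it is continuous, has at most quadratic growth, and satisfies $[\varphi]_k<\infty$. When $q(r)<\infty$, define
$$L_r\varphi=\mathbb E\big[\nabla\varphi(X_r)\cdot b_r+\tfrac12\nabla^2\varphi(X_r):a_r\big],$$
and put $L_r=0$ otherwise. For fixed $\varphi$, this is measurable in $r$ by Fubini's theorem. Hölder's inequality and (2) give
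$$\mathbb E|f(X_r)|\le q(r)^{d/k}\|f\|_{L^k},\qquad\text{hence}\qquad|L_r\varphi|\le Cq(r)^{d/k}[\varphi]_k. \tag{4}$$

**Lemma 2.** *Let $\varphi$ and $\varphi_n$ be test functions.*

*(a) For $s\le t$, $\ \int\varphi\,d(\mu_t-\mu_s)=\int_s^tL_r\varphi\,dr$.*

*(b) If $\varphi_n\to\varphi$ locally uniformly and $\sup_n[\varphi_n]_k<\infty$, then $L_r\varphi_n\to L_r\varphi$ for every $r$.*

*Proof.* (a) The mollification $\varphi^\varepsilon$ of $\varphi$ is smooth, with bounded gradient and Hessian. The ordinary Itô formula therefore gives the identity for $\varphi^\varepsilon$. As $\varepsilon\to0$, the left side converges because $\varphi^\varepsilon\to\varphi$ pointwise under a uniform quadratic bound. The right side converges by (4) and Lemma 1, because $[\varphi^\varepsilon-\varphi]_k\to0$.

(b) The pairs $(\nabla\varphi_n,\nabla^2\varphi_n)$ are bounded in $L^k$ and converge to $(\nabla\varphi,\nabla^2\varphi)$ as distributions. Hence they converge weakly in $L^k$. By (4), $L_r$ is a bounded linear functional of this pair. ∎

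**Proof of Theorem 1.** Fix $t\in(0,T]$. We use (G) on
$$\mathcal K=\{(1-\lambda)\mu_r+\lambda\mu_s:\ r,s\in[0,T],\ \lambda\in[0,1]\},$$
which is compact as a continuous image of $[0,T]^2\times[0,1]$.

*Step 1: the partition.* Let $h=t/n$. In each cell $I_j=[(j-1)h,jh)$, $1\le j\le n$, choose a point $t_j$ with
$$q(t_j)\le2\inf_{I_j}q<\infty.$$
Extend $q$ by zero outside $[0,T]$. Translation is continuous in $L^1$, so we may restrict $n$ to a subsequence along which $\sum_n\|q(\cdot\pm t/n)-q\|_{L^1}<\infty$. Then
$$G(r)=\sup_n\,\max\{q(r-t/n),\,q(r),\,q(r+t/n)\}$$
is integrable, since $G\le q+\sum_{n,\pm}|q(\cdot\pm t/n)-q|$ almost everywhere. If $r\in[t_j,t_{j+1})$, each of $I_j$ and $I_{j+1}$ contains one of the points $r-h$, $r$, $r+h$. Therefore
$$\max\{q(t_j),q(t_{j+1})\}\le2G(r)\qquad\text{for }r\in[t_j,t_{j+1}). \tag{5}$$

*Step 2: telescoping.* The inner integral in (1) is continuous in $\lambda$. By the mean value theorem, there is a convex combination $m_j$ of $\mu_{t_j}$ and $\mu_{t_{j+1}}$ such that
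$$u(\mu_{t_{j+1}})-u(\mu_{t_j})=\int Du(m_j)\,d(\mu_{t_{j+1}}-\mu_{t_j}).$$
Convexity gives $Q(m_j)\le\max\{q(t_j),q(t_{j+1})\}<\infty$. By (G) and (5), $Du(m_j)$ is a test function and
$$[Du(m_j)]_k\le C\,G(r)^{1-d/k}\qquad\text{for }r\in[t_j,t_{j+1}). \tag{6}$$
Define $f_n(r)=L_rDu(m_j)$ on $[t_j,t_{j+1})$ for $1\le j<n$, and $f_n=0$ elsewhere. Applying Lemma 2(a) and summing over $j$ gives
$$u(\mu_{t_n})-u(\mu_{t_1})=\int_0^tf_n(r)\,dr. \tag{7}$$

*Step 3: the limit.* By (4) and (6),
$$|f_n|\le Cq^{d/k}G^{1-d/k}\le CG.$$
Fix $r\in(0,t)$ with $G(r)<\infty$. For large $n$, we have $r\in[t_j,t_{j+1})$ for some $j=j(n)$, and both endpoints are within $2h$ of $r$. Hence $m_j\to\mu_r$ in $\mathcal P_2$. Joint continuity of $Du$ gives $Du(m_j)\to Du(\mu_r)$ locally uniformly. By (6) and Lemma 2(b),
$$f_n(r)\to L_rDu(\mu_r).$$
Since $t_1\to0$ and $t_n\to t$, dominated convergence in (7) yields
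$$u(\mu_t)-u(\mu_0)=\int_0^tL_rDu(\mu_r)\,dr.$$
Finally, (4) and Lemma 2(b) hold for each of the two summands of $L_r$ separately. So each expectation in (3) is an almost everywhere limit of measurable functions bounded by $CG$, and is integrable. ∎

## 3. Time and space variables

Let
$$\xi_t=\xi_0+\int_0^t\eta_r\,dr+\int_0^t\gamma_r\,dB_r$$
be a second $\mathbb R^d$-valued Itô process whose coefficients satisfy (A). We assume only that $\xi_0$ is $\mathcal F_0$-measurable. Let $\mathbb B_R$ be the open ball of radius $R$ about $0$.

**Theorem 2.** *Let $u:[0,T]\times\mathbb R^d\times\mathcal P_2\to\mathbb R$ satisfy the following conditions.*

*(i) The functions $u$ and $\partial_tu$ are jointly continuous. Each $u(t,x,\cdot)$ has a linear derivative $Du(t,x,\mu)(v)$, which is continuous in all four variables jointly. For each $t$, it is bounded by $C(1+|v|^2)$ uniformly for $(x,\mu)$ in compact sets.*

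*(ii) There are finite $k_1\ge d+1$ and $k_2\ge2d$ such that, for every compact $\mathcal K\subset\mathcal P_2$ and every $R>0$,*
$$\|\nabla_x^iu(t,\cdot,\mu)\|_{L^{k_1}(\mathbb B_R)}\le C_{\mathcal K,R}\,Q(\mu)^{1-d/k_1},$$
$$\|\nabla_v^iDu(t,\cdot,\mu)(\cdot)\|_{L^{k_2}(\mathbb B_R\times\mathbb R^d)}\le C_{\mathcal K,R}\,Q(\mu)^{1-2d/k_2}$$
*for $i=1,2$, all $t$, and all $\mu\in\mathcal K\cap\mathscr P$.*

*Put*
$$H(r,x)=\mathbb E\big[\nabla_vDu(r,x,\mu_r)(X_r)\cdot b_r+\tfrac12\nabla_v^2Du(r,x,\mu_r)(X_r):a_r\big].$$
*Then almost surely, for all $t\in[0,T]$,*
$$\begin{aligned}u(t,\xi_t,\mu_t)=u(0,\xi_0,\mu_0)&+\int_0^t\big(\partial_tu+\eta_r\cdot\nabla_xu+\tfrac12\gamma_r\gamma_r^*:\nabla_x^2u\big)(r,\xi_r,\mu_r)\,dr\\&+\int_0^tH(r,\xi_r)\,dr+\int_0^t\nabla_xu(r,\xi_r,\mu_r)\cdot\gamma_r\,dB_r.\end{aligned} \tag{8}$$

This contains [1, Theorem 3.12], where $H(r,\xi_r)$ is written using an independent copy of $(X,b,\sigma)$. That theorem assumes (i), and the bounds in (ii) with right sides $C(1+\|\mu\|_{k_1'}^{\alpha_1})$ and $C(1+\|\mu\|_{k_2'}^{\alpha_2})$, where
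$$k_1\ge(2\alpha_1+1)d,\qquad k_2\ge(\alpha_2+2)d.$$
By (2), these bounds imply (ii), even if the first restriction is relaxed to $k_1\ge(\alpha_1+1)d$. The further assumptions of [1], namely $d_{\mathscr P}$-continuity and measurability of the Sobolev derivatives, are not needed.

In (8) we use jointly Borel versions of the spatial derivatives of the continuous functions $u(r,x,\mu_r)$ and $Du(r,x,\mu_r)(v)$. To obtain them, mollify in the space variables, differentiate, and take the pointwise limit where it exists. The choice of versions does not matter, because $X_r$ and $\xi_r$ have densities for almost every $r$.

We need a mixed-norm form of the finite-dimensional Itô–Krylov formula [9, §2.10]. Results of this kind are known, and we include a proof for completeness. Write $f\in\mathbb L_k$ if, for every $R$,
$$\|f\|_{k,R}=\Big(\int_0^T\|f(r,\cdot)\|_{L^k(\mathbb B_R)}^{k/(k-d)}\,dr\Big)^{1-d/k}<\infty.$$

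**Lemma 3.** *Let $U$ be continuous on $[0,T]\times\mathbb R^d$. Suppose that each of the distributional derivatives $\partial_tU$, $\nabla U$, $\nabla^2U$ belongs to some $\mathbb L_k$ with $k\ge d+1$. Then the usual Itô formula holds for $U(t,\xi_t)$, almost surely for all $t$.*

*Proof.* Lemma 1 uses no moment assumption, so it applies to $\xi$. Together with (2) and Hölder's inequality in space and then in time, it gives
$$\mathbb E\int_0^T|f(r,\xi_r)|\,\mathbf 1_{\{|\xi_r|<R\}}\,dr\le C\|f\|_{k,R}. \tag{9}$$
The paths of $\xi$ are bounded, so the Lebesgue integrals in Itô's formula are almost surely finite.

Extend $U$ by even reflection across $t=0$ and $t=T$. Since $U$ is continuous, this adds no singular part to $\partial_tU$. Mollify in $(t,x)$ to obtain smooth functions $U_n$. They converge to $U$ locally uniformly. Their derivatives converge in the respective norms $\|\cdot\|_{k,R}$, since both exponents are finite.

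Write Itô's formula for $U_n$. By (9) and boundedness of paths, every term other than the stochastic integral converges, uniformly in $t$ in probability, to the corresponding term for $U$. Hence the stochastic integrals
$$M^n=\int_0^\cdot Z_r^n\cdot dB_r,\qquad Z_r^n=\gamma_r^*\nabla U_n(r,\xi_r),$$
also converge uniformly in probability.

Continuous local martingales starting at $0$ tend to $0$ uniformly in probability if and only if their quadratic variations tend to $0$ in probability [12, Chapter 17]. Applied to $M^n-M^m$, this shows that $Z^n$ is Cauchy, hence convergent, in probability with values in $L^2(0,T)$. By (9), its limit is $Z_r=\gamma_r^*\nabla U(r,\xi_r)$. Thus $\int_0^\cdot Z_r\cdot dB_r$ is defined and is the limit of $M^n$. ∎

**Proof of Theorem 2.** We apply Lemma 3 to $U(t,x)=u(t,x,\mu_t)$. By (ii) and Lemma 1, $\nabla U$ and $\nabla^2U$ belong to $\mathbb L_{k_1}$. Applying (4) in $v$ and then taking the norm in $x$ gives
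$$\|H(r,\cdot)\|_{L^{k_2}(\mathbb B_R)}\le Cq(r)^{d/k_2}\,q(r)^{1-2d/k_2}=Cq(r)^{1-d/k_2}.$$
So $H\in\mathbb L_{k_2}$. The same bound holds for each summand of $H$ with absolute values inside the expectation. Since $\partial_tu$ is continuous, it remains only to show that, as distributions,
$$\partial_tU(r,x)=(\partial_tu)(r,x,\mu_r)+H(r,x). \tag{10}$$

Fix $\chi\in C_c^\infty(\mathbb R^d)$ and put $w(t,\mu)=\int\chi(x)u(t,x,\mu)\,dx$. By (i) and Fubini's theorem, $w(t,\cdot)$ has the linear derivative
$$Dw(t,\mu)(v)=\int\chi(x)Du(t,x,\mu)(v)\,dx,$$
and $w$, $\partial_tw$, $Dw$ are jointly continuous. Distributional derivatives in $v$ commute with integration against $\chi$. Hence, by (ii) and Hölder's inequality, $w(t,\cdot)$ satisfies (G) with $k=k_2$, uniformly in $t$.

Take the partitions of Section 2. Step 2, applied to $w(t_j,\cdot)$, gives
$$w(t_{j+1},\mu_{t_{j+1}})-w(t_j,\mu_{t_j})=\int_{t_j}^{t_{j+1}}\big(\partial_tw(r,\mu_{t_{j+1}})+L_rDw(t_j,m_j)\big)\,dr.$$
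The first summand is uniformly bounded and tends to $\partial_tw(r,\mu_r)$. Step 3 applies to the second, because $Dw(t_j,m_j)$ satisfies (6) and tends to $Dw(r,\mu_r)$ locally uniformly. Summing and passing to the limit, we get
$$w(t,\mu_t)-w(0,\mu_0)=\int_0^t\big(\partial_tw(r,\mu_r)+L_rDw(r,\mu_r)\big)\,dr.$$
By Fubini's theorem, this says
$$\int\chi(x)\big(U(t,x)-U(0,x)\big)\,dx=\int_0^t\!\!\int\chi(x)\big((\partial_tu)(r,x,\mu_r)+H(r,x)\big)\,dx\,dr.$$
This proves (10), and Lemma 3 gives (8). ∎

## 4. Theorem 1 covers strictly more functionals

Let $d=1$, and take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. Put $g(v,y)=\chi(v)\,y^4\sin(v/y^2)$ for $y\ne0$, and $g(v,0)=0$. Define
$$y(\mu)=\int\arctan v\,\mu(dv),\qquad u(\mu)=\int g(v,y(\mu))\,\mu(dv).$$
For $|y|\le\pi/2$, both $g$ and $\partial_yg$ are bounded and uniformly continuous, and $|\partial_yg|\le C|y|$. Differentiating along segments gives
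$$Du(\mu)(v)=g(v,y(\mu))+\arctan v\int\partial_yg(z,y(\mu))\,\mu(dz).$$
The functions $\partial_vg$ and $\partial_v^2g$ are uniformly bounded and vanish for $v$ outside the support of $\chi$. So $\sup_\mu[Du(\mu)]_k<\infty$ for every $k\ge2$, and Theorem 1 applies.

Now let $\nu_z=\delta_z*\rho_1$. As $z\to0$, we have $\nu_z\to\nu_0$ for every distance allowed in (C1). The number $y_z=y(\nu_z)$ is continuous and strictly increasing in $z$, with $y_0=0$. Thus $Du(\nu_0)=0$, whereas for $z\ne0$,
$$\partial_v^2Du(\nu_z)(v)=-\sin(v/y_z^2)+O(|y_z|)\qquad\text{uniformly for }0<v<1.$$
This does not tend to $0$ in any $L^k$. Hence (C1) fails for every exponent and every admissible distance.
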